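\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[headings]{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\powN}{\mathcal{P}(\mathbb{N})}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\IQC}{\mathrm{IQC}}
\newcommand{\DNS}{\mathbf{DNS}}
\newcommand{\DNE}[1]{{#1}\text{-}\mathbf{DNE}}
\newcommand{\LLPO}[1]{{#1}\text{-}\mathbf{LLPO}}
\newcommand{\SDNE}{\DNE{\Sigma_{n+1}}}
\newcommand{\PDNE}{\DNE{(\Pi_{n+1}\lor\Pi_{n+1})}}
\newcommand{\Eff}{\mathcal{E}\!f\!f}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\islop}{\mathrm{is}\text{-}\mathrm{lop}}

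\title{A two-point lop-frame and realizability with truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nakata's separation theorem for semi-classical arithmetic,
including its realizability statement.
We use the lop-frame that consists of a Turing jump and the double negation operator,
and show that it yields realizability with truth relative to that jump.
The separation then comes down to an unbounded search and a diagonal argument.
The same model validates every true negation and the full double negation shift.
We also give a short proof that the underlying translation is sound for arbitrary lop-frames.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Semi-classical arithmetic}
Akama, Berardi, Hayashi and Kohlenbach \cite{ABHK} arranged fragments of classical logic
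over Heyting arithmetic $\HA$ into a hierarchy, and separated its levels by proof interpretations.
Double negations of these fragments appear in the work of Fujiwara and Kurahashi \cite{FK}
on prenex normal forms, so it is natural to ask whether they are strictly weaker.
Nakata \cite[Theorem~6.19]{Nakata} proved that, for every $n$,
\begin{equation}\label{eq:sep}
  \HA+\SDNE+\lnot\lnot(\PDNE)\ \nvdash\ \PDNE .
\end{equation}
At the lowest level, a closely related separation had been obtained by Kohlenbach \cite{Erratum}
with bar recursion.

\subsection{Local operators and lop-frames}
A Turing oracle determines a local operator in the effective topos $\Eff$,
and the associated subtopos describes realizability relative to that oracle \cite{Hyland,Phoa}.
See \cite{KKKN} for recent separations by generalized oracles.
A single local operator in $\Eff$ cannot give \eqref{eq:sep},
because it realizes a sentence whenever it realizes its double negation.
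Nakata therefore uses Kripke forcing over a \emph{lop-frame} $\PP$, an internal poset of local operators.
The resulting \emph{$\PP$-realizability} generalizes a construction of de Jongh and Goodman \cite{Goodman}.

His theorem asserts that some lop-frame witnesses \eqref{eq:sep}.
The frame he chooses has two points, given by the jumps $\emptyset^{(n)}$ and $\emptyset^{(n+1)}$.
To analyze it, he develops criteria for forcing to agree with the ordinary $j$-translation,
based on transparency, closedness and denseness.
He verifies them along the arithmetical hierarchy,
and then applies known results on realizability relative to each jump.

\subsection{Realizability with truth}
A much older device is to require that realized sentences also be true.
It descends from a variant of realizability in Kleene's original paper \cite{Kleene45}.
We use the form presented by Troelstra \cite{Troelstra};
see \cite{vOhistory} for its history, including Grayson's account in terms of glueing.
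Kohlenbach \cite{Kohlenbach98} used interpretations with truth to accommodate
non-constructive negated axioms, and true negations play the same role below.
Van Oosten \cite{vOmodified} analyzed modified realizability by
Kripke forcing over a two-element chain, in a similar spirit to our Section~\ref{sec:frame}.

\subsection{Contributions}
We keep the lower point of Nakata's frame and replace the upper point by the double negation operator.
Forcing at the upper point is then classical truth,
and forcing at the lower point is realizability with truth relative to $\emptyset^{(n)}$
(Proposition~\ref{prop:identify}).
There, every true negation is realized vacuously, $\SDNE$ is realized by searching,
and $\PDNE$ fails by diagonalization.

This proves Nakata's theorem in full (Theorem~\ref{thm:main}).
The tools are classical, and what is new is the choice of frame and the resulting argument.
We take only definitions from \cite{Nakata}.
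We need neither the internal logic of a topos nor any earlier separation result:
the only facts quoted are Post's theorem and elementary facts on indices.
The conclusion is also stronger, since it allows the full double negation shift at every level $n$.

The other principal result of \cite{Nakata} is the soundness of the translation in an arbitrary topos.
The separation no longer depends on it, but we include a short proof (Theorem~\ref{thm:general}).

\subsection{Organization}
Section~\ref{sec:prelim} collects the definitions.
Section~\ref{sec:truth} treats realizability with truth, and already suffices for \eqref{eq:sep}.
Section~\ref{sec:frame} identifies it with a $\PP$-realizability and completes the main theorem.
Section~\ref{sec:general}, on general soundness, is independent of the rest.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic}
The language of $\HA$ has symbols for all primitive recursive functions.
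We read $\bot$ as $0=1$ and $\lnot\varphi$ as $\varphi\to\bot$, and identify numbers with numerals.
``True'' means true in $\N$, and our metatheory is classical.

The class $\Sigma_0=\Pi_0$ consists of the quantifier-free formulas.
A $\Sigma_{n+1}$ formula is a $\Pi_n$ formula preceded by a possibly empty block of existential quantifiers,
and $\Pi_{n+1}$ is defined dually.
Thus every subformula of a $\Sigma_{n+1}$ formula is $\Sigma_{n+1}$.
\emph{Post's theorem} says that a relation on $\N$ is $\Sigma_{n+1}$-definable
if and only if it is computably enumerable in $\emptyset^{(n)}$ \cite[Chapter~IV]{Odifreddi}.

The class $\Pi_n\lor\Pi_n$ consists of the disjunctions of two $\Pi_n$ formulas.
The scheme $\DNE{\Gamma}$ consists of the universal closures of $\lnot\lnot\varphi\to\varphi$
for $\varphi\in\Gamma$.
The \emph{double negation shift} $\DNS$ consists of the universal closures of
$\forall y.\lnot\lnot\varphi\to\lnot\lnot\forall y.\varphi$ for arbitrary $\varphi$.
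For a set $T$ of sentences, put $\lnot\lnot T\coloneqq\{\lnot\lnot\varphi\mid\varphi\in T\}$.

\subsection{Local operators and lop-frames}
Write $e\cdot m$ for the value of the $e$-th partial computable function at $m$,
and $\{e\}^A(m)$ for its analogue with oracle $A$.
A statement that such a value lies in a set includes the statement that it is defined.
For $p,q\subseteq\N$, put
\[
\begin{gathered}
 p\land q\coloneqq\{\langle a,b\rangle\mid a\in p,\ b\in q\},\qquad
 p\lor q\coloneqq(\{0\}\land p)\cup(\{1\}\land q),\\
 p\to q\coloneqq\{e\mid e\cdot a\in q\text{ for all }a\in p\}.
\end{gathered}
\]
For sets $\Phi,\Psi\subseteq\N$ depending on parameters, $\Phi\sqsubseteq\Psi$ means that
one number lies in $\Phi\to\Psi$ for all values of the parameters.
We write $\Phi\equiv\Psi$ if $\Phi\sqsubseteq\Psi$ and $\Psi\sqsubseteq\Phi$.
For maps $k,\ell\colon\powN\to\powN$, put
\[
\begin{gathered}
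 \sem{k\le\ell}\coloneqq\bigcap_p(k(p)\to\ell(p)),\qquad
 \sem{k=\ell}\coloneqq\sem{k\le\ell}\land\sem{\ell\le k},\\
 \sem{\islop[k]}\coloneqq\bigcap_p(p\to k(p))\land\bigcap_p(k(k(p))\to k(p))
   \land\bigcap_{p,q}\bigl((p\to q)\to(k(p)\to k(q))\bigr).
\end{gathered}
\]
The map $k$ is a \emph{local operator} in $\Eff$ if $\sem{\islop[k]}\neq\emptyset$.
We call the third condition \emph{monotonicity}.
A \emph{lop-frame} in $\Eff$ assigns a set $\PP(k)\subseteq\N$ to each map $k$ so that
\[
 \PP(k)\land\sem{k=\ell}\sqsubseteq\PP(\ell)
 \qquad\text{and}\qquad
 \PP(k)\sqsubseteq\sem{\islop[k]}.
\]

\subsection{\texorpdfstring{$\PP$}{P}-realizability}
The following is \cite[Definition~5.9]{Nakata}, where $\sem{\varphi}_k$ is written
$\sem{k\Vdash_\PP\varphi}$.

\begin{definition}\label{def:Preal}
Let $\PP$ be a lop-frame.
For an atomic sentence $\varphi$, the set $\sem{\varphi}_k$ is $\N$ if $\varphi$ is true and $\emptyset$ otherwise.
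For compound sentences, with $\ell$ ranging over all maps $\powN\to\powN$,
\[
\begin{aligned}
 \sem{\varphi\land\psi}_k&\coloneqq\sem{\varphi}_k\land\sem{\psi}_k,\\
 \sem{\varphi\lor\psi}_k&\coloneqq\sem{\varphi}_k\lor\sem{\psi}_k,\\
 \sem{\exists y.\varphi}_k&\coloneqq\textstyle\bigcup_m\bigl(\{m\}\land\sem{\varphi[m]}_k\bigr),\\
 \sem{\varphi\to\psi}_k&\coloneqq\textstyle\bigcap_\ell
    \bigl(\PP(\ell)\land\sem{k\le\ell}\land\sem{\varphi}_\ell\to\ell(\sem{\psi}_\ell)\bigr),\\
 \sem{\forall y.\varphi}_k&\coloneqq\textstyle\bigcap_{\ell,m}
    \bigl(\PP(\ell)\land\sem{k\le\ell}\land\{m\}\to\ell(\sem{\varphi[m]}_\ell)\bigr).
\end{aligned}
\]
A sentence $\varphi$ is \emph{$\PP$-realizable at $k$} if $\sem{\varphi}_k\neq\emptyset$.
A scheme is $\PP$-realizable at $k$ if all its instances are.
When $\varphi$ has free variables, we regard their values as parameters of $\sem{\varphi}_k$.
\end{definition}

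\section{Realizability with truth}\label{sec:truth}

\subsection{Definition and soundness}
Fix $n$ and let $A\coloneqq\emptyset^{(n)}$. Put
\[
 j(p)\coloneqq\{e\mid\{e\}^A(0)\in p\},\qquad e*m\coloneqq\{e\cdot m\}^A(0).
\]
The map $j$ is a familiar presentation of Hyland's local operator for the oracle $A$.
By definition, $e\in(p\to j(q))$ if and only if $e*a\in q$ for all $a\in p$.
For every partial $A$-computable function $F(\vec x,y)$, two applications of the s-m-n theorem
give a total computable function $\vec x\mapsto\Lambda y.F(\vec x,y)$ with
$(\Lambda y.F(\vec x,y))*m\simeq F(\vec x,m)$.

\begin{definition}\label{def:rt}
For each sentence $\varphi$ we define a set $|\varphi|\subseteq\N$.
The clauses for atomic sentences, $\land$, $\lor$ and $\exists$ are those of Definition~\ref{def:Preal}.
A false implication or a false universal sentence is assigned $\emptyset$. For true ones,
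\[
 |\varphi\to\psi|\coloneqq|\varphi|\to j(|\psi|),\qquad
 |\forall y.\varphi|\coloneqq\textstyle\bigcap_m\bigl(\{m\}\to j(|\varphi[m]|)\bigr).
\]
The elements of $|\varphi|$ \emph{realize} $\varphi$.
\end{definition}

\begin{lemma}\label{lem:true}
Every realized sentence is true, and every true negation is realized by $0$.
\end{lemma}
\begin{proof}
The first claim is immediate by induction.
If $\lnot\varphi$ is true, it follows that $|\varphi|=\emptyset$, so $|\lnot\varphi|=\N$.
\end{proof}

The next proposition is the classical soundness theorem \cite{Kleene45,Troelstra} with an oracle.
We recall its proof.

\begin{proposition}\label{prop:sound}
If all sentences in $T$ are realized, then so is every sentence provable in $\HA+T$.
\end{proposition}
\begin{proof}
Consider a natural deduction derivation in $\HA$ of $\varphi[\vec x]$ from assumptions $\psi_i[\vec x]$.
By induction on the derivation, we construct a partial $A$-computable $F$ such that
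$F(\vec m,\vec a)\in|\varphi[\vec m]|$ whenever $a_i\in|\psi_i[\vec m]|$ for all $i$.
In that situation the $\psi_i[\vec m]$ are true, hence so is $\varphi[\vec m]$.
The truth requirement in Definition~\ref{def:rt} is therefore always met, and Kleene's realizers work unchanged.

For $\to$ and $\forall$, introduction is $\Lambda$-abstraction and elimination is $*$.
The rules for $\land$, $\lor$ and $\exists$ use pairing, projections and case distinction.
Ex falso is vacuous.
Reflexivity, the defining equations and $\lnot(\mathrm{s}(x)=0)$ are realized by $0$.
Replacement of equals leaves a realizer unchanged, since $|\varphi[t]|$ depends only on the value of $t$.
For induction, let $a$ realize $\varphi[0]$ and let $b$ realize
$\forall x.(\varphi[x]\to\varphi[\mathrm{s}(x)])$.
Put $G(0)\coloneqq a$ and $G(m+1)\coloneqq(b*m)*G(m)$.
Then $\Lambda m.G(m)$ realizes $\forall x.\varphi$.
\end{proof}

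\subsection{Semi-classical axioms}

\begin{proposition}\label{prop:positive}
Every instance of $\SDNE$ and of $\DNS$ is realized.
\end{proposition}
\begin{proof}
For each $\varphi[\vec x]\in\Sigma_{n+1}$, we define by induction a partial $A$-computable function $h_\varphi$
such that $h_\varphi(\vec m)$ realizes $\varphi[\vec m]$ whenever $\varphi[\vec m]$ is true.
For atomic formulas take $0$, and for conjunctions take pairs.
For $\forall y.\psi$ take $\Lambda y.h_\psi(\vec m,y)$.
For $\psi\to\chi$ take $\Lambda a.h_\chi(\vec m)$;
this works because $\psi[\vec m]$ is true if it has a realizer.
For a disjunction or an existential formula, the immediate subformulas define
relations enumerable in $A$, by Post's theorem.
So we can search for a true disjunct or a witness, and pair it with the realizer given by induction.

If $\lnot\lnot\varphi[\vec m]$ has a realizer, then $\varphi[\vec m]$ is true.
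Hence $\Lambda\vec x.\Lambda a.h_\varphi(\vec x)$ realizes the true sentence
$\forall\vec x.(\lnot\lnot\varphi\to\varphi)$.
Likewise, if the premise of an instance of $\DNS$ has a realizer, then its conclusion is a true negation.
Hence $\Lambda\vec x.\Lambda a.0$ realizes its universal closure.
\end{proof}

For the negative half we use Kleene's inseparable pair \cite{Kleene50}, relative to $A$.

\begin{proposition}\label{prop:negative}
Some instance of $\PDNE$ is not realized.
\end{proposition}
\begin{proof}
By Post's theorem, for $i=0,1$ there is a $\Pi_{n+1}$ formula $\pi_i[x]$
which says that $\{x\}^A(x)$ does not converge to $i$.
Suppose that $e$ realizes
\[
 \forall x.\bigl(\lnot\lnot(\pi_0[x]\lor\pi_1[x])\to\pi_0[x]\lor\pi_1[x]\bigr).
\]
For every $m$, the premise at $m$ is a true negation, so $(e*m)*0$ realizes $\pi_0[m]\lor\pi_1[m]$.
Its first component $g(m)$ is thus a total $A$-computable function into $\{0,1\}$,
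and $\pi_{g(m)}[m]$ is true by Lemma~\ref{lem:true}.
Choose $c$ with $g=\{c\}^A$.
Then $\pi_{g(c)}[c]$ says that $g(c)\neq g(c)$, a contradiction.
\end{proof}

\section{A two-point lop-frame}\label{sec:frame}

\subsection{The frame}
Let $d$ be the double negation operator: $d(\emptyset)\coloneqq\emptyset$, and $d(p)\coloneqq\N$ for $p\neq\emptyset$.
With $j$ as in Section~\ref{sec:truth}, define
\[
 \PP(k)\coloneqq\sem{k=j}\lor\sem{k=d}.
\]

\begin{lemma}\label{lem:frame}
The maps $j$ and $d$ are local operators, and $\PP$ is a lop-frame.
Moreover, $\sem{j\le d}\neq\emptyset$ and $\sem{d\le j}=\emptyset$.
\end{lemma}
\begin{proof}
The three conditions for $j$ are realized by computing indices of the oracle programs that output
$a$, $\{\{e\}^A(0)\}^A(0)$ and $a\cdot\{e\}^A(0)$, respectively.
The conditions for $d$, and $j\le d$, are realized by constant functions.
An element of $\sem{d\le j}$ would send $0$ into both $j(\{0\})$ and $j(\{1\})$, which are disjoint.

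The first lop-frame condition holds because realizers of equalities compose.
For the second, a realizer of $k=\ell$ with $\ell\in\{j,d\}$ transfers the three conditions from $\ell$ to $k$
by composition. For idempotence, use the chain
$k(k(p))\to\ell(k(p))\to\ell(\ell(p))\to\ell(p)\to k(p)$.
\end{proof}

\begin{proposition}\label{prop:identify}
For every formula $\varphi$, we have $\sem{\varphi}_j\equiv|\varphi|$.
\end{proposition}
\begin{proof}
First, uniformly in the maps $k$ and $k'$,
\begin{equation}\label{eq:mono}
 \sem{k\le k'}\land\sem{\varphi}_k\sqsubseteq\sem{\varphi}_{k'}.
\end{equation}
This follows by induction on $\varphi$.
In the clauses for $\to$ and $\forall$, the map $k$ occurs only in the antecedent $\sem{k\le\ell}$,
so it suffices to compose realizers of inequalities.

Next we remove the quantifier over $\ell$ from these two clauses. For $\ell\in\{j,d\}$, put
\[
 I_\ell(\varphi\to\psi)\coloneqq\sem{\varphi}_\ell\to\ell(\sem{\psi}_\ell),\qquad
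 I_\ell(\forall y.\varphi)\coloneqq\textstyle\bigcap_m\bigl(\{m\}\to\ell(\sem{\varphi[m]}_\ell)\bigr).
\]
We claim that, for every implication or universal formula $\chi$,
\begin{equation}\label{eq:two}
 \sem{\chi}_j\equiv I_j(\chi)\land I_d(\chi),\qquad\sem{\chi}_d\equiv I_d(\chi).
\end{equation}
From left to right, supply fixed realizers of $\PP(j)$, $\PP(d)$, $j\le j$, $j\le d$ and $d\le d$.
From right to left, let $k\in\{j,d\}$ and suppose that realizers of $\PP(\ell)$ and $k\le\ell$ are given.
The former selects $\ell'\in\{j,d\}$ and provides a realizer of $\ell=\ell'$.
If $k=d$, then $\ell'=d$, since $\sem{d\le j}=\emptyset$.
So the right-hand side provides an element $e$ of $I_{\ell'}(\chi)$.
For $\chi=(\varphi\to\psi)$, apply the composite
\[
 \sem{\varphi}_\ell\longrightarrow\sem{\varphi}_{\ell'}\longrightarrow\ell'(\sem{\psi}_{\ell'})
 \longrightarrow\ell'(\sem{\psi}_\ell)\longrightarrow\ell(\sem{\psi}_\ell).
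\]
Its four maps come from \eqref{eq:mono}, from $e$, from \eqref{eq:mono} and the monotonicity of $\ell'$,
and from $\ell=\ell'$.
For universal $\chi$, omit the first map and apply $e$ to the given number $m$.
This proves \eqref{eq:two}.

It follows by induction that $\sem{\varphi}_d\neq\emptyset$ exactly when $\varphi$ is true.
Indeed, if this holds for the immediate subformulas of $\chi$, then $I_d(\chi)$ is empty when $\chi$ is false,
and contains a fixed index of the zero function when $\chi$ is true.

By this description of $I_d$ and by \eqref{eq:two}, $\sem{\chi}_j$ is equivalent to the set which is
$I_j(\chi)$ when $\chi$ is true and $\emptyset$ otherwise.
This is the clause of Definition~\ref{def:rt}.
All the operations in that definition respect $\equiv$, so the proposition follows by induction.
\end{proof}

\subsection{Separation}

\begin{theorem}\label{thm:main}
Let $n\in\N$, and let $T_n$ consist of $\SDNE$, $\DNS$ and all true sentences of the form $\lnot\varphi$.
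There are a lop-frame $\PP_n$ and a local operator $j_n$ in $\Eff$ such that
every sentence provable in $\HA+T_n$ is $\PP_n$-realizable at $j_n$, but $\PDNE$ is not.
In particular, $\SDNE+\lnot\lnot(\PDNE)$ is $\PP_n$-realizable at $j_n$, and
\[
 \HA+\SDNE+\lnot\lnot(\PDNE)+\DNS\ \nvdash\ \PDNE .
\]
\end{theorem}
\begin{proof}
Take $\PP_n\coloneqq\PP$ and $j_n\coloneqq j$.
By Proposition~\ref{prop:identify}, a sentence is $\PP_n$-realizable at $j_n$ if and only if it is realized.
The members of $T_n$ are realized by Lemma~\ref{lem:true} and Proposition~\ref{prop:positive},
and their consequences are realized by Proposition~\ref{prop:sound}.
The scheme $\PDNE$ is not, by Proposition~\ref{prop:negative}.
Finally, every instance of $\PDNE$ is true, so its double negation belongs to $T_n$.
\end{proof}

\begin{remark}
In \cite{Nakata}, each scheme is also regarded as a single sentence by means of a universal formula.
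That sentence is an instance of the scheme and implies all other instances over $\HA$,
so the theorem holds under this reading as well.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop:negative} uses only that the premise is a true negation.
We may therefore replace the premise by $\lnot(\sigma_0\land\sigma_1)$,
where $\sigma_i$ is the $\Sigma_{n+1}$ dual of $\pi_i$.
This gives $\HA+T_n\nvdash\LLPO{\Sigma_{n+1}}$.
Kohlenbach's argument \cite{Erratum} allows the full $\DNS$ but is given for $n=0$,
while Nakata's covers every $n$ but is stated without $\DNS$ (see \cite[Remark~6.22]{Nakata}).
Theorem~\ref{thm:main} has both features.
\end{remark}

\section{Soundness for arbitrary lop-frames}\label{sec:general}

We now reason in the internal logic of an elementary topos.
A local operator is a nucleus on $\Omega$, the order $k\le\ell$ means $\forall p.(kp\to\ell p)$,
and $\PP$ is any set of local operators.
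Consider first-order formulas over an object $X$, whose atoms $R$, including $\bot$,
are given by maps $X^m\to\Omega$.
The translation of \cite[Definition~4.4]{Nakata} is
\[
\begin{aligned}
 k\Vdash R&\coloneqq kR,\\
 k\Vdash\varphi\land\psi&\coloneqq(k\Vdash\varphi)\land(k\Vdash\psi),\\
 k\Vdash\varphi\lor\psi&\coloneqq k\bigl((k\Vdash\varphi)\lor(k\Vdash\psi)\bigr),\\
 k\Vdash\exists y.\varphi&\coloneqq k(\exists y.\,k\Vdash\varphi),\\
 k\Vdash\varphi\to\psi&\coloneqq\forall\ell\ge_\PP k.\,\bigl((\ell\Vdash\varphi)\to(\ell\Vdash\psi)\bigr),\\
 k\Vdash\forall y.\varphi&\coloneqq\forall\ell\ge_\PP k\ \forall y.\,\ell\Vdash\varphi,
\end{aligned}
\]
where $\ell\ge_\PP k$ means that $\ell\in\PP$ and $k\le\ell$.
Its soundness is proved in \cite[Theorems~4.14 and~4.17]{Nakata} axiom by axiom and rule by rule.
Section~4.6 of that paper, following a suggestion of van den Berg,
sketches a sheaf topos that should explain the result.
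We carry out this idea for truth values only, which is enough.

\begin{theorem}\label{thm:general}
Internally, for every $k\in\PP$, the axioms of intuitionistic predicate logic $\IQC$ are forced at $k$,
and its rules preserve forcing at $k$.
(The premise of a quantifier rule is assumed for all values of the eigenvariable.)
If $X$ is a natural numbers object, the axioms of $\HA$ are also forced at $k$.
\end{theorem}
\begin{proof}
Forcing at $k$ involves only the operators above $k$, so we may assume that $k$ is least in $\PP$.
For an upper set $U\subseteq\PP$, put
\[
 C(U)\coloneqq\{\ell\in\PP\mid\ell(\ell\in U)\}.
\]
This is an upper set: if $\ell\le\ell'$, then $\ell(\ell\in U)$ implies $\ell(\ell'\in U)$,
and hence $\ell'(\ell'\in U)$.
Since each $\ell$ is a nucleus, $C$ is a nucleus on the complete Heyting algebra of upper sets.
Its fixed points form a complete Heyting algebra $H$, in which meets and implication are those of upper sets,
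and joins are obtained by applying $C$ to unions \cite[Section~II.2]{Johnstone}.

Give an atom $R$ the value $C(\{\ell\in\PP\mid R\})$, which is the join $\bigvee\{\top\mid R\}$ in $H$.
Comparing clauses, we see by induction that the $H$-value of any formula $\varphi$ is
$\|\varphi\|=\{\ell\in\PP\mid\ell\Vdash\varphi\}$.
As $k$ is least, $k\Vdash\varphi$ holds exactly when $\|\varphi\|=\top$.
The claim for $\IQC$ is thus the soundness of Heyting-valued semantics.

For $\HA$, true equations have value $\top$ and false ones have value $\bot$.
Distributivity gives $\|x=y\|\land\|\varphi[x]\|\le\|\varphi[y]\|$.
Finally, induction on $m$ in the topos gives
\[
 \|\varphi[0]\|\land\bigwedge_x\bigl(\|\varphi[x]\|\to\|\varphi[\mathrm{s}(x)]\|\bigr)\le\|\varphi[m]\|.
 \qedhere
\]
\end{proof}

\begin{remark}
The statements in \cite{Nakata} use G\"odel's Hilbert-style system and also allow local operators $k\notin\PP$.
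An implication or a universal formula is forced at such a $k$ if and only if it is forced at all $\ell\ge_\PP k$,
and a true equation is forced everywhere.
So Theorem~\ref{thm:general} extends to such $k$ for all axioms, and for all rules except modus ponens,
since the other rules pass from implications to implications.
For modus ponens the hypothesis $k\in\PP$ cannot simply be dropped.
If $\PP$ is empty, the identity operator forces $\top$ and $\top\to\bot$, but not $\bot$.
This does not affect the separation in \cite{Nakata}, where the base point belongs to the frame.
\end{remark}

\section{Conclusion}
In the separation, the upper point of the frame serves only to validate a double negation,
and classical truth does this with no computation.
The same argument therefore applies to other axioms.
If a set $T$ of sentences is realized with truth relative to some oracle, and a true sentence $\varphi$ is not,
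then $\HA+T+\DNS+\lnot\lnot\varphi$ does not prove $\varphi$.
The frame used here cannot treat classically false principles such as Church's thesis,
since every realized sentence is true.
For those, other lop-frames are needed.

\end{document}
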